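\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\TT}{\vec{T}_4}
\newcommand{\QR}{QR_{11}}
\newcommand{\eb}{\bar{e}}
\newcommand{\Pc}{P^{\circ}}
\newcommand{\imp}{\Rightarrow}

\title[The exact threshold for $\vec{T}_4$-tilings]{The exact minimum total degree threshold for $\vec{T}_4$-tilings in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\TT$ denote the transitive tournament of order four. DeBiasio, Lo, Molla and Treglown proved that minimum total degree $(11/12+o(1))n$ forces a perfect $\TT$-tiling in a large oriented graph whose order $n$ is divisible by $4$. We remove both the error term and the assumption that $n$ is large. Minimum total degree $11n/12$ suffices, and this is best possible for every $n$. The only exceptions are the tournaments on $12$ vertices that contain the Paley tournament on $11$ vertices.
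\end{abstract}

\maketitle

\section{Introduction}

Given (di)graphs $F$ and $G$, an \emph{$F$-tiling} of $G$ is a family of pairwise disjoint copies of $F$ in $G$, and it is \emph{perfect} if every vertex of $G$ is covered. The starting point for most work on tilings is the theorem of Hajnal and Szemer\'edi~\cite{HS}: a graph whose order $n$ is a multiple of $k$ and whose minimum degree is at least $(1-1/k)n$ has a perfect $K_k$-tiling.

An \emph{oriented graph} $G$ is obtained by directing each edge of a simple graph, and its \emph{minimum total degree} $\delta(G)$ is the minimum degree of that simple graph. We write $\vec{T}_k$ for the transitive tournament of order $k$. For digraphs, in which a pair of vertices may be joined in both directions, exact analogues of the Hajnal--Szemer\'edi theorem for $\vec{T}_k$ are known~\cite{CDKM,CDKWY}. For oriented graphs the answer depends on Ramsey-type properties of tournaments, and much less is known.

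Let $\vec{tr}(k)$ be the least $n$ for which all tournaments of order $n$ have a perfect $\vec{T}_k$-tiling. Yuster~\cite{Yuster} and Treglown~\cite{Treglown} used the Hajnal--Szemer\'edi theorem to split an oriented graph into tournaments, and deduced that $\delta(G)\ge (1-1/\vec{tr}(k))n$ forces a perfect $\vec{T}_k$-tiling when $k$ divides $n$. For $k=3$ this gives the sharp bound $5n/6$. (The semidegree version of that problem was solved in~\cite{BLM}.) For $k=4$ it gives $15n/16$, which is not sharp, by the following result.

\begin{theorem}[DeBiasio, Lo, Molla and Treglown~\cite{DLMT}]\label{thm:old}
Let $\varepsilon>0$ and let $n$ be a sufficiently large multiple of $4$. Every oriented graph $G$ of order $n$ with $\delta(G)\ge (11/12+\varepsilon)n$ has a perfect $\TT$-tiling.
\end{theorem}

The same authors gave, for each multiple $n$ of $4$, an example with $\delta(G)=\lceil 11n/12\rceil-1$ and no perfect $\TT$-tiling. Start with a $\TT$-free tournament of order $7$. Replace one vertex by a tournament of order $n/2-1$, and the other six by independent sets of nearly equal size. Each copy of $\TT$ then needs two vertices from the first part.

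As far as we know, Theorem~\ref{thm:old} has not been improved; see the recent accounts in~\cite{CDKWY,CLWZ}. Our main result solves the problem for every $n$. Let $\QR$ be the \emph{Paley tournament} on $\mathbb{Z}_{11}$, in which $u\to v$ if and only if $v-u\in\{1,3,4,5,9\}$.

\begin{theorem}\label{thm:main}
Let $n$ be a positive multiple of $4$ and let $G$ be an oriented graph of order $n$ with
\[
\delta(G)\ge \frac{11n}{12}.
\]
Then $G$ has a perfect $\TT$-tiling if and only if $G$ is not a tournament of order $12$ containing $\QR$.
\end{theorem}

So the threshold is exactly $\lceil 11n/12\rceil$ for every multiple $n\ge 16$ of $4$.

The proof in~\cite{DLMT} combines fractional tilings with the absorbing method. We return instead to the approach of Yuster and Treglown, and use the Hajnal--Szemer\'edi theorem to split $G$ into tournaments of order $12$. Some of these may have no perfect $\TT$-tiling, but each one that fails contains $\QR$. We repair them by exchanging a few vertices with other parts, and the symmetry of $\QR$ makes these exchanges possible to analyse by hand.

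Apart from the Hajnal--Szemer\'edi theorem, the proof uses one outside result. This is the count, obtained by computer in~\cite{DLMT}, of the tournaments of order $12$ with no perfect $\TT$-tiling (Theorem~\ref{thm:43}). No further computer search is needed.

In Section~\ref{sec:paley} we identify these tournaments. Section~\ref{sec:exchange} shows how to repair one of them by exchanging a single vertex, and Section~\ref{sec:absorb} shows how it can absorb four vertices. In Section~\ref{sec:unions} we tile unions of two or three parts, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. Section~\ref{sec:conc} contains some remarks and questions.

\section{The Paley tournament and perfect tilings}\label{sec:paley}

We identify a set of vertices with the oriented graph it induces, and write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. A \emph{clique} is a set of pairwise adjacent vertices, a \emph{tile} is a set inducing $\TT$, and a set is \emph{tileable} if it can be partitioned into tiles. A clique of order $12$ is \emph{good} if it is tileable and \emph{bad} otherwise.

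A vertex \emph{misses} another if the two are not adjacent. For disjoint sets $X$ and $Y$, let $\eb(X,Y)$ be the number of non-adjacent pairs in $X\times Y$. A vertex $v$ \emph{separates} $x$ and $y$ if $x\to v\to y$ or $y\to v\to x$. Reversing all edges affects none of these notions.

\begin{fact}\label{fact:small}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A clique of order $4$ contains at least two transitive triples.
\item In a clique of order $8$, every vertex lies in a tile.
\item Let $F=\{f_1,f_2,f_3,f_4\}$ be a tile with $f_i\to f_j$ for $i<j$, and let $p\notin F$ be adjacent to all of $F$. If $f_1\to p$, or $p\to f_4$, or $p$ does not separate $f_2$ and $f_3$, then $F-f+p$ is a tile for some $f\in F$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) follows by inspecting the four tournaments of order $4$. For (ii), apply (i) to four outneighbours or four inneighbours of the vertex. In (iii), if $f_1\to p$, then some two of $f_2,f_3,f_4$ are not separated by $p$, and these form a tile with $f_1$ and $p$. The case $p\to f_4$ is symmetric. Otherwise $p$ dominates $f_1,f_2,f_3$ or is dominated by $f_2,f_3,f_4$.
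\end{proof}

The maps $v\mapsto av+b$ with $a\neq 0$ act transitively on ordered pairs of distinct vertices of $\QR$. Such a map preserves all edges if $a$ is a square and reverses all edges otherwise. Relative to the edge $0\to1$, the other vertices are distributed as follows:
\begin{equation}\label{eq:classes}
\begin{aligned}
N^+(0)\cap N^+(1)&=\{4,5\}, & N^-(0)\cap N^-(1)&=\{7,8\},\\
N^+(0)\cap N^-(1)&=\{3,9\}, & N^-(0)\cap N^+(1)&=\{2,6,10\}.
\end{aligned}
\end{equation}
In particular, \emph{any two vertices of $\QR$ are separated by exactly five vertices}, and every inneighbourhood is a regular tournament of order $5$.

\begin{theorem}[{\cite[Section~2 and Appendix]{DLMT}}]\label{thm:43}
Up to isomorphism, exactly $43$ tournaments of order $12$ have no perfect $\TT$-tiling.
\end{theorem}

These tournaments are listed in~\cite{DLMT} by their adjacency matrices. We show that they have a simple description.

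\begin{proposition}\label{prop:bad}
A clique of order $12$ is bad if and only if it contains a copy of $\QR$.
\end{proposition}

\begin{proof}
Let $P=\QR$ and let $P+z$ be a tournament. If $P+z$ is tileable, then $P$ splits into two tiles and a transitive triple. By~\eqref{eq:classes}, a tile of $P$ is determined by its first two vertices, so we may assume that one of the tiles is $\{0,1,4,5\}$. Among the other seven vertices, the outneighbourhoods of $2,3,6,7,8,9,10$ are respectively
\[
\{3,6,7\},\ \{6,7,8\},\ \{7,9,10\},\ \{8,10\},\ \{2,6,9\},\ \{2,3,7,10\},\ \{2,3,8\}.
\]
Hence the second tile is one of $\{2,3,6,7\}$, $\{6,7,9,10\}$, $\{2,3,7,9\}$ and $\{2,3,9,10\}$. The remaining triple is then $\{8,9,10\}$, $\{2,3,8\}$, $\{6,8,10\}$ or $\{6,7,8\}$, and all of these are cyclic. So $P+z$ is bad.

By Theorem~\ref{thm:43}, it remains to find $43$ non-isomorphic tournaments of the form $P+z$. An automorphism of $P$ that fixes $0$ and $1$ fixes $3,4,5,7,8,9$ by~\eqref{eq:classes}. It then fixes $2$, the only outneighbour of $4$ in $\{2,6,10\}$, and so it is the identity. Thus the automorphisms are the $55$ maps $v\mapsto av+b$ with $a$ a non-zero square. Ten of them are $11$-cycles, and $44$ have cycle type $(1,5,5)$. So the possible sets $N^+(z)$ fall into
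\[
(2^{11}+10\cdot 2+44\cdot 2^3)/55=44
\]
orbits. If two different orbits give isomorphic tournaments, then in each of them $P-y+z$ is a copy of $\QR$ for some $y\in P$. Comparing outdegrees, we see that $N^+(z)$ is $N^+_P(y)$ or $N^+_P(y)+y$. Such sets form only two orbits, so there are at least $43$ isomorphism classes.
\end{proof}

The tournament $\QR$ is familiar from the study of partitions into transitive sets of unrestricted size. Neumann-Lara~\cite{NL} showed that it is the unique smallest tournament with no partition into three such sets. Bellitto, Bousquet, Kabela and Pierron~\cite{BBKP} showed by computer that every tournament of order $12$ with no such partition contains it.

\section{Exchanging one vertex}\label{sec:exchange}

From now on we write each bad clique as $B=P+z$, where $P$ is a fixed copy of $\QR$ in $B$. For vertices $x$ and $y$, let $D(x,y)$ be the set of vertices of $P$ that separate them. If $p,q\in P$ are distinct and $x\notin P$, then
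\begin{equation}\label{eq:triangle}
\text{each of the five vertices of $D(p,q)$ lies in $D(x,p)\cup D(x,q)$ or misses $x$.}
\end{equation}
So at most one vertex $\sigma\in P$ satisfies $|D(z,\sigma)|\le 2$. If it exists, we call it the \emph{shadow} of $z$ and set $\Pc:=P-\sigma$. Otherwise $\Pc:=P$.

A vertex $x\notin B$ is a \emph{twin} of $p\in P$ (with respect to $B$) if
\[
D(x,p)=\emptyset,\qquad\text{or}\qquad D(x,p)=\{\sigma\}\ \text{ and }\ |D(z,\sigma)-p|\le 1 .
\]
By~\eqref{eq:triangle}, \emph{a vertex that misses at most three vertices of $P$ is a twin of at most one vertex}. We use this repeatedly. The aim of this section is to prove the next two lemmas.

\begin{lemma}\label{lem:exchange}
Let $B=P+z$ be a bad clique, let $p\in\Pc$, and let $x\notin B$ miss at most one vertex of $P-p$. If $x$ is not a twin of $p$, then $B-p+x$ is tileable.
\end{lemma}

\begin{lemma}\label{lem:twin}
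Let $B=P+z$ be a bad clique, and let $x$ be a twin of $q\in P$ that misses at most one vertex of $P-q$. Then $B-p+x$ is tileable for every $p\in\Pc-q$.
\end{lemma}

\subsection{Labels and chains}
In both proofs we split $P-p$ into a tile, a triple that forms a tile with $x$, and a triple that forms a tile with $z$. Identify $P$ with $\mathbb{Z}_{11}$ so that $p=0$, and give the vertex $7^i$ the \emph{label} $i\in\mathbb{Z}_{10}$:
\[
\begin{array}{l|cccccccccc}
\text{label}&0&1&2&3&4&5&6&7&8&9\\ \hline
\text{vertex}&1&7&5&2&3&10&4&6&9&8
\end{array}
\]
Multiplication by $7$ fixes $p$, reverses all edges and adds $1$ to every label. So all the statements below are invariant under translating the labels.

The vertex sets $\{1,2,9,10\}$, $\{1,2,4,10\}$, $\{1,3,7,9\}$ and $\{1,5,7,10\}$ are tiles. In terms of labels, this says that
\begin{equation}\label{eq:tiles}
\text{all translates of $\{0,3,5,8\}$, $\{0,3,5,6\}$, $\{0,1,4,8\}$ and $\{0,1,2,5\}$ are tiles.}
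\end{equation}
Also, by~\eqref{eq:classes}, if $a$ is a label then
\begin{equation}\label{eq:diff}
D(p,a)=\{a+3,\ a+4,\ a+5,\ a+7,\ a+8\}.
\end{equation}

Next consider the transitive triples of vertices
\[
(9,1,2),\quad (9,1,10),\quad (3,1,6),\quad (7,1,10),\quad (8,1,2),\quad (8,1,6),
\]
each written from source to sink. We encode them by their labels as the \emph{chains}
\[
[30\bar8],\quad [50\bar8],\quad [70\bar4],\quad [501],\quad [309],\quad [709],
\]
and we call all translates of these chains as well. A set $X$ of labels \emph{satisfies} $[uvw]$ if $u\in X\imp v\in X$ and $v\in X\imp w\in X$. It satisfies $[uv\bar w]$ if $u\in X\imp v\in X$ and $v\in X\imp w\notin X$. If $y\notin P$ is adjacent to the three vertices of a chain, then
\begin{equation}\label{eq:chain}
\text{they form a tile with $y$}\iff \text{$D(y,p)$ does not satisfy the chain.}
\end{equation}
To see this, let $(\alpha,1,\beta)$ be one of the six triples. It fails to form a tile with $y$ exactly when $y\to1$ and $\beta\to y$, or $1\to y$ and $y\to\alpha$. In each triple $p\to 1$ and $\beta\to p$, so the first case says that $1,\beta\notin D(y,p)$. The second says that $1\in D(y,p)$, and that $\alpha\notin D(y,p)$ in the first three triples, or $\alpha\in D(y,p)$ in the last three. This gives~\eqref{eq:chain}.

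For the rest of this section, vertices of $P-p$ are named by their labels.

\subsection{Proof of Lemma~\ref{lem:exchange}}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|llll}
 & for $x$ & violated when & \multicolumn{4}{l}{for $z$ (remaining tile)}\\ \hline
R1 & $[07\bar5]$ & $7\notin E_a$ or $5\in E_a$ & $[94\bar2]$ (1368) & $[92\bar6]$ (1348) & $[834]$ (1269) & \\
R2 & $[076]$ & $6\notin E_a$ or $7\notin E_a$ & $[834]$ (1259) & $[83\bar1]$ (2459) & $[921]$ (3458) & $[25\bar9]$ (1348)\\
R3 & $[056]$ & $5\notin E_a$ or $6\notin E_a$ & $[143]$ (2789) & $[298]$ (1347) & & \\
R4 & $[05\bar3]$ & $5\notin E_a$ or $3\in E_a$ & $[298]$ (1467) & $[18\bar6]$ (2479) & $[47\bar1]$ (2689) & $[278]$ (1469)\\
R5 & $[03\bar7]$ & $3\notin E_a$ or $7\in E_a$ & $[61\bar9]$ (2458) & & & \\
R6 & $[032]$ & $2\notin E_a$ or $3\notin E_a$ & $[587]$ (1469) & $[96\bar4]$ (1578) & $[187]$ (4569) & $[945]$ (1678)\\
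R7 & $[72\bar0]$ & $2\in E_a$ or $7\in E_a$ & $[965]$ (1348) & $[61\bar9]$ (3458) & $[83\bar1]$ (4569) & $[85\bar3]$ (1469)\\
R8 & $[36\bar0]$ & $3\in E_a$ or $6\in E_a$ & $[94\bar2]$ (1578) & $[41\bar9]$ (2578) & & \\
R9 & $[501]$ & $1\notin E_a$ & $[38\bar6]$ (2479) & $[698]$ (2347) & $[743]$ (2689) & $[74\bar2]$ (3689)\\
R10 & $[709]$ & $9\notin E_a$ & $[854]$ (1236) & $[612]$ (3458) & &
\end{tabular}
\medskip
\caption{Partitions of $P-p$ into two chains and a tile. The third column uses the fact that $0\in E_a$.}\label{tab}
\end{table}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Suppose that $B-p+x$ is not tileable. Put $E:=D(x,p)$ and $Z:=D(z,p)$. As $p\in\Pc$, we have $|Z|\ge3$. For $a\in E$, let
\[
E_a:=\{i: a+i\in E\},\qquad Z_a:=\{i:a+i\in Z\}.
\]
Call $a\in E$ \emph{settled} if $8\in Z_a$ and $Z_a\setminus\{0\}$ differs from $\{3,4,5,7,8\}$ in at most one element. By~\eqref{eq:diff}, a settled $a$ satisfies $|D(z,a)-p|\le1$, so it is the shadow of $z$. In particular, at most one element is settled. We will show that every element of $E$ is settled, which means that $x$ is a twin of $p$.

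Each entry of Table~\ref{tab} partitions the labels into a chain for $x$, a chain for $z$, and a tile from~\eqref{eq:tiles}. Say that a row is \emph{active} at $a\in E$ if $x$ is adjacent to $a+i$ for all three labels $i$ of its chain for $x$, and $E_a$ violates that chain. By~\eqref{eq:chain}, if a row is active at $a$, then $Z_a$ satisfies all its chains for $z$. We abbreviate $i\in Z_a\imp j\in Z_a$ to $i\imp j$, and $i\in Z_a\imp j\notin Z_a$ to $i\imp\bar\jmath$.

\begin{claim}\label{cl:nine}
If $a\in E$, then $9\notin Z_a$. Consequently, if $b$ is settled, then $b-1\notin E$.
\end{claim}

\begin{proof}
Each of R1, R2, R6, R7 and R8, when active, gives $9\notin Z_a$. If $x$ is adjacent to $a+\{2,5,7\}$, then R1 or R7 is active. If it is adjacent to $a+\{2,3,6\}$, then R6 or R8 is active. If it is adjacent to $a+\{3,6,7\}$, then R2 or R8 is active. These three sets have no common element, so one of the cases applies. The second statement holds because $b+8=(b-1)+9$.
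\end{proof}

\begin{claim}\label{cl:generic}
If $a\in E$ and $x$ is adjacent to all of $a+\{2,3,5,7\}$, then $a$ is settled.
\end{claim}

\begin{proof}
Note that if R7 is not active, then $2,7\notin E_a$, and so R1 and R6 are active.

Suppose that $8\in Z_a$. Then R7 is not active, since it gives $8\imp3$ and $8\imp5\imp\bar3$. Now R1 and R6 give $3,4,5,7\in Z_a$ and $2,6,9\notin Z_a$. So $a$ is settled.

Suppose that $8\notin Z_a$. If R4 is active, then $Z_a\subseteq\{0,3,5,6\}$. In that case either R7 gives $6\imp1$ and $5\imp\bar3$, or R1 and R6 give $3\imp4$ and $5\imp8$. Both contradict $|Z|\ge3$. So R4 is not active, that is, $5\in E_a$ and $3\notin E_a$. Then R1, R5 and R6 are active, and they exclude $1,3,4,5,6,9$ from $Z_a$.

We have shown that either $a$ is settled, or $Z_a=\{0,2,7\}$ and $a+5\in E$. Assume the latter. Since $a\in Z$, Claim~\ref{cl:nine} gives $1\notin E_a$. Row R9 is not active, as it gives $7\imp4$. So $x$ misses $a+1$. Hence $x$ is adjacent to all of $(a+5)+\{2,3,5,7\}$, and the same alternative applies to $a+5$. But $Z_{a+5}=\{2,5,7\}$, a contradiction.
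\end{proof}

If $x$ misses no vertex of $P-p$, we are done. Otherwise, translate the labels so that $x$ misses $0$. By Claim~\ref{cl:generic}, every $a\in E\setminus\{3,5,7,8\}$ is settled. We treat $a=3,8,7,5$ in this order. None of the chains for $x$ used below contains the missed vertex, and $9\notin Z_a$ throughout.

\emph{Case $a=3$.} The labels $4$ and $6$ are settled if they lie in $E$. So Claim~\ref{cl:nine} gives $4\notin E$ and $\{5,6\}\not\subseteq E$, and hence R9 and R6 are active. They give $7\imp4\imp3\imp8\imp7$ and $4\imp5\imp8$, so $Z_a$ contains all or none of $3,4,5,7,8$. They also give $6\imp9$, $1\imp8$ and $4\imp\bar2$. If $Z_a$ contains none of the five, then $Z_a\subseteq\{0,2\}$, which is impossible. So it contains all of them and avoids $2$ and $6$, and $a$ is settled.

\emph{Cases $a=8$ and $a=7$.} The labels $a+1$ and $a+6$ have already been treated. So by Claim~\ref{cl:nine}, R9 and R3 are active. If $8\notin Z_a$, they give $Z_a\subseteq\{0,5\}$, which is impossible. Thus $8\in Z_a$. Now Claim~\ref{cl:nine} gives $9\notin E_a$, so R10 is active. Rows R9 and R10 give $3,4,5\in Z_a$ and $1,2,6\notin Z_a$. So $a$ is settled.

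\emph{Case $a=5$.} All other elements of $E$ are settled, so there is at most one of them. Hence R2 and R6 are active, as is at least one of R5 and R10. From $1\imp8\imp3\imp\bar1$ we get $1\notin Z_a$, and then $2,6\notin Z_a$. Moreover, $8\imp3\imp4\imp5\imp8\imp7$. So either $Z_a\subseteq\{0,7\}$, which is impossible, or $a$ is settled.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:twin}}

\begin{proof}[Proof of Lemma~\ref{lem:twin}]
Translate the labels so that $q=0$. Each column below partitions $\{1,\dots,9\}$ into a chain and two triples. By~\eqref{eq:tiles}, each of the two triples forms a tile with $q$.
\[
\begin{array}{cccccccc}
{[632]}&[38\bar6]&[965]&[389]&[587]&[49\bar7]&[521]&[16\bar4]\\ \hline
158&149&237&125&149&158&467&257\\
479&257&148&467&236&236&389&389
\end{array}
\]
It suffices to find a column whose chain forms a tile with $z$ and contains $D(x,q)$. Indeed, $x$ is then adjacent to all of one of the two triples, and so forms a tile with it. The other triple forms a tile with $q$.

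Suppose that $D(x,q)=\emptyset$, and that $Z=D(z,p)$ satisfies all eight chains. From $6\imp3\imp8\imp\bar6$ we get $6\notin Z$. It follows in turn that $9,8,3,5,4,1,2\notin Z$, contradicting $|Z|\ge3$. So some chain forms a tile with $z$, by~\eqref{eq:chain}.

Otherwise $D(x,q)=\{\sigma\}$ and $|D(z,\sigma)-q|\le1$. Note that $\sigma\notin\{p,q\}$. Each of $1,\dots,9$ is the intersection of two of the eight chains. So some chain contains $\sigma$ and avoids $D(z,\sigma)$. This transitive triple forms a tile with $z$, as none of its vertices separates $z$ and $\sigma$.
\end{proof}

\section{Absorbing four vertices}\label{sec:absorb}

We give two conditions under which a bad clique can be tiled together with four further vertices.

\begin{lemma}\label{lem:two}
Let $B$ be a bad clique and let $L$ be a clique of order $4$ disjoint from $B$. If at most two vertices of $B$ miss a vertex of $L$, then $B\cup L$ is tileable.
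\end{lemma}

\begin{proof}
Write $B=P+z$, and let $X\subseteq B$ be a pair such that $\eb(B\setminus X,L)=0$. We first find a tile $T$ with $X\subseteq T\subseteq B$, distinct vertices $w,w'\in P\setminus T$, and vertices $r,r'\in T\setminus X$ (possibly equal), such that
\begin{itemize}
\item $T-r+w$ and $T-r'+w'$ are tiles, and
\item each of the pairs $\{w,w'\}$, $\{r,w\}$, $\{r',w'\}$ is separated by at least three vertices of $P\setminus T$.
\end{itemize}

If $X\subseteq P$, we may identify $P$ with $\mathbb{Z}_{11}$ so that $X=\{0,1\}$. Take $T=\{0,1,8,9\}$, $(r,w)=(9,7)$ and $(r',w')=(8,3)$. The three pairs are separated by $4,5,6$, by $2,3,5$ and by $2,4,7$, respectively.

If $X=\{z,u\}$, we may assume that $z\to u$, by reversing all edges if necessary. Consider the regular tournament $N^-_P(u)$ of order $5$. One of its edges forms a tile with $X$ unless it goes from $N^+(z)$ to $N^-(z)$. By regularity, at most three of its ten edges do so. Hence some vertex $c$ lies in three edges $cr$, $cw$, $cw'$ that form tiles with $X$. Take $T=X+c+r$ and $r'=r$. Each of the three pairs is separated by five vertices of $P$, and $u$ is not among them, so at least three lie outside $T$.

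Now $J:=(B\setminus T)\cup L$ is a clique of order $12$. If it is good, we are done, so write $J=P'+z'$. At most two vertices of $J$ separate $z'$ from its shadow, so $\{w,w'\}$ does not consist of $z'$ and its shadow. Thus we may assume that $w\in (P')^{\circ}$. The vertex $r$ is adjacent to all of $J$, and at least two vertices of $P'$ separate it from $w$. So $J-w+r$ is tileable by Lemma~\ref{lem:exchange}, and $T-r+w$ completes the tiling.
\end{proof}

Given a bad clique $B=P+z$ and $s\in P$, call a vertex $f\notin B$ \emph{$s$-tame} if it misses at most two vertices of $P$, and is a twin of each vertex of $P-s$ that it misses. So if an $s$-tame vertex misses two vertices of $P$, then one of them is $s$ and it is a twin of the other.

\begin{lemma}\label{lem:tame}
Let $B=P+z$ be a bad clique, let $s\in P$, and let $F$ be a tile consisting of $s$-tame vertices. If at least two vertices of $F$ are twins of vertices of $P$, then $B\cup F$ is tileable.
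\end{lemma}

\begin{proof}
Let $F=\{f_1,\dots,f_4\}$ with $f_i\to f_j$ for $i<j$. If $f_i$ is a twin of some vertex, call that vertex $q_i$, and let $Q$ be the set of these vertices. Say that $p\in P\setminus Q$ is \emph{useful} if $q_1\to p$, or $p\to q_4$, or $p$ does not separate $q_2$ and $q_3$. Each condition applies only when the $q_i$ in it exist.

There are at least three useful vertices. If all four $q_i$ exist, then by~\eqref{eq:classes} at most three vertices satisfy $q_4\to p\to q_1$, which leaves at least four. If at most three exist and $q_1$ is one of them, then $q_1$ has at least three outneighbours in $P\setminus Q$. The case of $q_4$ is symmetric. If only $q_2$ and $q_3$ exist, then at least four vertices of $P\setminus Q$ do not separate them.

Choose a useful $p\in\Pc-s$. It is adjacent to all of $F$, and it separates no $f_i$ from $q_i$. By Fact~\ref{fact:small}(iii), $F-f+p$ is a tile for some $f\in F$. As $p\notin Q$, the vertex $f$ is not a twin of $p$. So $B-p+f$ is tileable, by Lemma~\ref{lem:exchange} if $f$ misses at most one vertex of $P$, and by Lemma~\ref{lem:twin} otherwise.
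\end{proof}

The following observation lets us discard vertices that miss too much.

\begin{lemma}\label{lem:cover}
Any three vertices of a clique of order $12$ can be covered by two disjoint tiles in that clique.
\end{lemma}

\begin{proof}
Let $X$ be the given triple. By Fact~\ref{fact:small}(i), each of the nine other vertices forms a transitive triple with at least one pair from $X$, and with at least two pairs if $X$ is cyclic. If $X$ is transitive, each of its pairs also lies in the transitive triple $X$. In either case, some edge $u\to v$ in $X$ lies in at least four transitive triples. In two of these the third vertex has the same position relative to $u$ and $v$, so their union is a tile. Now apply Fact~\ref{fact:small}(ii) to the other eight vertices.
\end{proof}

\section{Tiling unions of cliques}\label{sec:unions}

\subsection{Two or three bad cliques}
Let $B_1,\dots,B_t$ be disjoint bad cliques, where $t\in\{2,3\}$, $B_i=P_i+z_i$, and indices are taken modulo $t$. Let $A_i$ be the set of vertices of $P_i^{\circ}$ that miss at most one vertex of $B_{i+1}$. Then
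\begin{equation}\label{eq:A}
|A_i|\ge 10-\lfloor \eb(B_i,B_{i+1})/2\rfloor .
\end{equation}
A \emph{rotation} is a choice of $x_i\in A_i$ such that no $x_i$ is a twin of $x_{i+1}$ with respect to $B_{i+1}$.

\begin{lemma}\label{lem:rotation}
If a rotation exists, then $B_1\cup\dots\cup B_t$ is tileable. A rotation exists if $|A_i|\ge2$ for all $i$ and $|A_i|\ge3$ for some $i$. In particular, one exists if $\eb(B_i,B_{i+1})\le 17$ for all $i$ and $\eb(B_i,B_{i+1})\le15$ for some $i$.
\end{lemma}

\begin{proof}
Given a rotation, each $B_{i+1}-x_{i+1}+x_i$ is tileable by Lemma~\ref{lem:exchange}. For the second statement, assume that $|A_t|\ge3$. Each vertex of $A_i$ is a twin of at most one vertex of $A_{i+1}$. So we can choose $x_1\in A_1$ such that at least two vertices of $A_t$ are not twins of $x_1$. Then choose $x_2,\dots,x_t$ greedily, taking $x_t$ from among those two. The last statement follows from~\eqref{eq:A}.
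\end{proof}

\subsection{A bad clique and a good clique}
Let $K$ be a good clique. A vertex $x\notin K$ is \emph{free} (for $K$) if it is adjacent to all of $K$, or if it misses exactly one vertex $k\in K$ and $K-k+x$ is bad.

\begin{lemma}\label{lem:free}
If $x$ is free for $K$, then there is a set $Y(x)\subseteq K$ of size at most $4$ such that $K-y+x$ is tileable for all $y\in K\setminus Y(x)$. Moreover, if $Y(x)\neq\emptyset$, then we may assume the following.
\begin{itemize}
\item There are $k_1,k_2\in Y(x)$ such that, with $R:=K-k_1-k_2$, the set $R+x$ is a copy of $\QR$.
\item Apart from $k_1$ and $k_2$, the set $Y(x)$ consists of at most one vertex $k_i^*\in R$ for each $i\in\{1,2\}$, and at most two vertices of $R+x$ separate $k_i$ and $k_i^*$.
\end{itemize}
\end{lemma}

\begin{proof}
If $K+x$ contains no copy of $\QR$, then $x$ is adjacent to all of $K$, and we take $Y(x)=\emptyset$ by Proposition~\ref{prop:bad}. Otherwise it contains a copy, and as $K$ is good, this copy has the form $R+x$. Name the other two vertices $k_1,k_2$ so that $k_2$ is adjacent to $x$, and consider the bad clique $(R+x)+k_2$. Let $k_2^*$ be the shadow of $k_2$, and let $k_1^*$ be the vertex of which $k_1$ is a twin, in each case provided that this vertex exists and lies in $R$. For every other $y\in R$, Lemma~\ref{lem:exchange} shows that $(R+x+k_2)-y+k_1=K-y+x$ is tileable.
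\end{proof}

For the rest of this section, let $B=P+z$ be a bad clique and let $K$ be a good clique disjoint from it. A vertex $p\in\Pc$ is a \emph{leaf} if it misses exactly one vertex $k\in K$ and $K-k+p$ is good. We then call $k$ the \emph{partner} of $p$. Every vertex of $\Pc$ is a leaf, is free, or misses at least two vertices of $K$. A vertex of $K$ is \emph{light} if it misses at most one vertex of $P$.

Let $S$ be the set of vertices of $B$ that miss a vertex of $K$ but are not leaves, and let $\phi$ be the number of free vertices in $\Pc$. Each non-free vertex of $\Pc$ misses a vertex of $K$, and each vertex of $S$ accounts for one further non-adjacent pair. So
\begin{equation}\label{eq:count}
\eb(B,K)\ge 10-\phi+|S|\qquad\text{and}\qquad \eb(P,K)\ge 10-\phi+|S\cap P|.
\end{equation}

\begin{lemma}\label{lem:structure}
Suppose that $\eb(P,K)\le11$ and that $B\cup K$ is not tileable. Then:
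\begin{enumerate}[label=\textup{(\roman*)}]
\item if the partner of a leaf $p$ misses at most two vertices of $P$, then it is a twin of $p$;
\item there are at least seven light vertices, at least seven leaves, and $\phi\le1$;
\item if $p\in\Pc$ is free, then all but at most two light vertices are twins of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from Lemma~\ref{lem:exchange}. By the same lemma and Lemma~\ref{lem:free},
\begin{equation}\label{eq:outside}
\text{if $p\in\Pc$ is free, then every light vertex outside $Y(p)$ is a twin of $p$.}
\end{equation}

At most five vertices of $K$ are not light, so at least seven are light. Suppose that distinct $p,p'\in\Pc$ are free. By~\eqref{eq:outside}, every light vertex lies in $Y(p)\cup Y(p')$. So we may assume that $|Y(p)|=4$, that $Y(p')\neq\emptyset$, and that $|Y(p)\cap Y(p')|\le1$. Let $R,k_i,k_i^*$ be given by Lemma~\ref{lem:free} for $p$, and let $R'$ be given by it for $p'$. Since $K\setminus R'\subseteq Y(p')$, one of the pairs $\{k_i,k_i^*\}$ lies in $R'$. This pair is separated by five vertices of $R'+p'$, and only $p'$ and $k_{3-i}$ among them can lie outside $R$. This contradicts Lemma~\ref{lem:free}, so $\phi\le1$. Hence at least nine vertices of $\Pc$ are not free. As $\eb(P,K)\le11$, at least seven of them are leaves. This proves (ii).

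For (iii), it suffices to show that $Y(p)$ contains at most two light vertices. Suppose that it contains three. Then we can number $k_1$ and $k_2$ so that $k_1$ is light and $k_2^*$ exists. Consider the bad clique $B':=(R+p)+k_2$, in which $k_2^*$ is the shadow of $k_2$. (If $k_2$ misses $p$, first join them so that $p$ does not separate $k_2$ and $k_2^*$. This edge is not used in any tiling below.)

There are at least six leaves $r$ of which $k_1$ is not a twin. For each of them $B-r+k_1$ is tileable, so $K-k_1+r=B'-p+r$ is not. By Lemma~\ref{lem:exchange} applied to $B'$, no vertex of $R-k_2^*$ separates $r$ and $p$.

Choose a light vertex $y\notin Y(p)$, and note that $y\in R-k_2^*$. By~\eqref{eq:outside}, $y$ is a twin of $p$ with respect to $B$. So by (i), it is adjacent to every leaf. As $y$ separates none of our six leaves from $p$, they are all inneighbours of $y$ or all outneighbours of $y$. As none of them separates $y$ and $p$, they are all inneighbours of $p$ or all outneighbours of $p$. But $p$ has indegree and outdegree five in $P$, a contradiction.
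\end{proof}

\begin{lemma}\label{lem:eleven}
If $\eb(B,K)\le11$, then $B\cup K$ is tileable.
\end{lemma}

\begin{proof}
Suppose not. We first show that we may assume
\begin{equation}\label{eq:wlog}
\phi=0\quad\text{or}\quad z\in S.
\end{equation}
Suppose that $p\in\Pc$ is free and that $z$ is adjacent to all of $K$. By Lemma~\ref{lem:structure}, at least five light vertices are twins of $p$, and none of them is the partner of a leaf. At most four non-adjacent pairs do not involve a leaf. So one of these five vertices, say $y$, is adjacent to all of $B$. Replace $B$ and $K$ by the cliques $P+y$ and $K-y+z$. This does not change the number of non-adjacent pairs between the two cliques. The first clique is bad, so the second is good by Lemma~\ref{lem:rotation}. The shadow of $y$ is $p$.

If the new pair had $\phi=1$, its free vertex $p'$ would differ from $p$. By Lemma~\ref{lem:structure}(iii), one of the four remaining light twins of $p$, say $y'$, would satisfy both $|D(y',p)|\le1$ and $|D(y',p')|\le1$. This contradicts~\eqref{eq:triangle}. So we may assume~\eqref{eq:wlog}.

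By~\eqref{eq:count} and~\eqref{eq:wlog}, there is $s\in P$ with $S\cap P\subseteq\{s\}$. By Lemma~\ref{lem:structure}(i), every vertex of $K$ that misses at most two vertices of $P$ is $s$-tame.

Suppose that three vertices of $K$ each miss at least three vertices of $P$. Cover them by two disjoint tiles in $K$, using Lemma~\ref{lem:cover}. The remaining four vertices form a clique $L$ with $\eb(B,L)\le2$. So $B\cup L$ is tileable by Lemma~\ref{lem:two}, a contradiction.

Hence, in a perfect tiling of $K$, some tile $F$ consists of $s$-tame vertices. The set $B\cup F$ is not tileable. So by Lemma~\ref{lem:tame}, three vertices of $F$ are not twins of any vertex. These three are light, so $\phi=0$ by Lemma~\ref{lem:structure}(iii), and $|S|\le1$ by~\eqref{eq:count}. By Lemma~\ref{lem:structure}(i), at most one leaf has its partner in $F$. So at most two vertices of $B$ miss a vertex of $F$, contradicting Lemma~\ref{lem:two}.
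\end{proof}

\begin{lemma}\label{lem:distinct}
If $\eb(P,K)\le11$ and no two leaves have the same partner, then $B\cup K$ is tileable.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:structure}, there are at least seven partners, and each light partner is a twin of its leaf. If $\phi=1$, then at most two partners are light, by Lemma~\ref{lem:structure}(iii). This gives $\eb(P,K)\ge 2+2\cdot5=12$, a contradiction.

So $\phi=0$, and by~\eqref{eq:count} there is $s\in P$ with $S\cap P\subseteq\{s\}$. Thus there are at least nine leaves, and each vertex of $K$ misses at most two vertices of $P$. By Lemma~\ref{lem:structure}(i), all vertices of $K$ are $s$-tame and at least nine are twins of leaves. Lemma~\ref{lem:tame} therefore applies to some tile in a perfect tiling of $K$, a contradiction.
\end{proof}

\section{$\TT$-tiling -- Proof of Theorem~\ref{thm:main}}\label{sec:proof}

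\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m:=\lfloor n/12\rfloor$. The degree condition says that every vertex misses at most $m-1$ others. In particular, $m\ge1$.

If $m=1$, then $G$ is a tournament. The case $n=12$ is Proposition~\ref{prop:bad}. If $n=16$, take any tile. The other twelve vertices form either a good clique, or a bad clique to which Lemma~\ref{lem:two} applies. If $n=20$, remove a tile and use the case $n=16$.

Now let $m\ge2$. Any set of at least $12m$ vertices contains a clique of order $8$, chosen greedily, and hence a tile. So after removing at most two tiles, we may assume that $n=12m$. By the Hajnal--Szemer\'edi theorem, $V(G)$ has a partition $\mathcal{K}$ into $m$ cliques of order $12$. Choose $\mathcal{K}$ to have as few bad cliques as possible.

\begin{claim}\label{cl:seven}
If $B,K\in\mathcal{K}$ are distinct and $B$ is bad, then $\eb(B,K)\ge7$.
\end{claim}

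\begin{proof}
Suppose not, and write $B=P+z$. Then there are four vertices $p\in\Pc$ adjacent to all of $K$. Also, the set $I$ of vertices of $K$ adjacent to all of $B$ has size at least $6$. Swapping one of the four vertices $p$ with some $y\in I$ gives two cliques. By Lemma~\ref{lem:exchange}, the clique $B-p+y$ is good unless $y$ is a twin of $p$.

If $K$ is bad, we can therefore reduce the number of bad cliques. Suppose that $K$ is good. For each of the four vertices $p$, Lemma~\ref{lem:free} gives at least $|I|-4$ vertices $y\in I$ for which $K-y+p$ is good. Since $4(|I|-4)>|I|$, some $y$ works for two vertices $p$. It is a twin of at most one of them, so again we can reduce the number of bad cliques. This contradicts the choice of $\mathcal{K}$.
\end{proof}

\begin{claim}\label{cl:seventeen}
If $B_1,B_2\in\mathcal{K}$ are distinct bad cliques with $\eb(B_1,B_2)\le17$, then $B_1\cup B_2$ is tileable.
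\end{claim}

\begin{proof}
By~\eqref{eq:A} and Lemma~\ref{lem:rotation}, we may assume that $A_i=\{x_i,y_i\}$ for $i=1,2$. At least eight vertices of $P_i^\circ$ each miss two or more vertices of the other clique. So we may also assume that $x_i$ misses none. Swapping $x_1$ and $x_2$ gives two cliques, and both are bad by the choice of $\mathcal{K}$. By Lemma~\ref{lem:exchange}, each of $x_1,x_2$ is a twin of the other.

Thus $(x_1,y_2)$ is a rotation unless $y_2$ is a twin of $x_1$, and $(y_1,x_2)$ is a rotation unless $y_1$ is a twin of $x_2$. If both fail, then $(y_1,y_2)$ is a rotation. Now apply Lemma~\ref{lem:rotation}.
\end{proof}

Call a subset of $\mathcal{K}$ a \emph{group} if it consists of
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} a bad clique and a good clique with $\eb\le11$; or
\item\label{G2} two bad cliques with $\eb\le17$; or
\item\label{G3} three bad cliques with $\eb\le17$ for every pair and $\eb\le15$ for some pair.
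\end{enumerate}
The union of a group is tileable, by Lemma~\ref{lem:eleven}, Claim~\ref{cl:seventeen} and Lemma~\ref{lem:rotation}, respectively. Choose a family $\mathcal{F}$ of disjoint groups that covers as many bad cliques as possible. If it covers all of them, we are done. So let $B=P+z$ be an uncovered bad clique.

\begin{claim}\label{cl:single}
Every $K\in\mathcal{K}\setminus\{B\}$ is good and satisfies $\eb(B,K)=12$.
\end{claim}

\begin{proof}
We use the maximality of $\mathcal{F}$ to bound $\eb(B,\cdot)$ from below on each other uncovered clique and on each group.
\begin{itemize}
\item An uncovered good clique $K$ has $\eb(B,K)\ge12$, and an uncovered bad clique $B'$ has $\eb(B,B')\ge18$.
\item Let $\{B',K\}\in\mathcal{F}$ have type~\ref{G1}, with $B'$ bad. Then $\eb(B,B')\ge18$, as otherwise we could replace this group by $\{B,B'\}$. By Claim~\ref{cl:seven}, $\eb(B,B'\cup K)\ge25$.
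\item Let $\{B_1,B_2\}\in\mathcal{F}$ have type~\ref{G2}. Suppose that $\eb(B,B_1\cup B_2)\le24$. Then one $\eb(B,B_i)$ is at most $12$, and by Claim~\ref{cl:seven} both are at most $17$. So $\{B,B_1,B_2\}$ is a group, a contradiction. Thus $\eb(B,B_1\cup B_2)\ge25$.
\item Let $\{B_1,B_2,B_3\}\in\mathcal{F}$ have type~\ref{G3}. Then $\eb(B,B_i)\ge18$ for each $i$, as otherwise these cliques and $B$ would form two groups of type~\ref{G2}.
\end{itemize}
In every case the bound is at least $12$ per clique, and it is larger except for uncovered good cliques. On the other hand, $\eb(B,V(G)\setminus B)\le12(m-1)$. The claim follows.
\end{proof}

Since $\eb(P,V(G)\setminus B)\le11(m-1)$, there is $K\in\mathcal{K}\setminus\{B\}$ with $\eb(P,K)\le11$. Define leaves with respect to $B$ and $K$. If no two leaves have the same partner, then $B\cup K$ is tileable by Lemma~\ref{lem:distinct}, and we are done.

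So let $k\in K$ be the partner of two leaves. Then $k$ misses at most $m-3$ vertices outside $B\cup K$. Hence it is adjacent to all of some $K'$ among the other $m-2$ cliques. As $\eb(B,K')=12$, at least six vertices of $K'$ miss at most one vertex of $B$. By Lemma~\ref{lem:free}, one of them, say $y$, is such that $K'-y+k$ is tileable. At least one of the two leaves, say $p$, does not have $y$ as a twin. Then $B-p+y$ is tileable by Lemma~\ref{lem:exchange}, and $K-k+p$ is tileable because $p$ is a leaf. All remaining cliques of $\mathcal{K}$ are good, so $G$ has a perfect $\TT$-tiling.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conc}

The divisibility condition in Theorem~\ref{thm:main} is easily dropped: if $n\neq12$ and $\delta(G)\ge 11n/12$, then $G$ contains $\lfloor n/4\rfloor$ disjoint copies of $\TT$. For $n\ge16$, delete at most three vertices, which does not change $\lfloor n/12\rfloor$. For $13\le n\le15$, Lemma~\ref{lem:exchange} provides a good clique.

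In~\cite{DLMT}, the equality $\vec{tr}(4)=16$ rests on a further computation by Lidick\'y. The case $n=16$ above derives it from Theorem~\ref{thm:43} by hand. Our own use of a computer result is confined to Proposition~\ref{prop:bad}.

\begin{question}
Is there a short computer-free proof that every tournament of order $12$ with no perfect $\TT$-tiling contains $\QR$?
\end{question}

Let $\vec{tr}^*(k)$ be the least $n$ for which all tournaments of order $n$ have a perfect fractional $\vec{T}_k$-tiling. Then $\vec{tr}^*(3)=6$ and $\vec{tr}^*(4)=12$ (see~\cite{DLMT}). DeBiasio, Lo, Molla and Treglown asked whether $\delta(G)>(1-1/\vec{tr}^*(k)+o(1))n$ forces a perfect $\vec{T}_k$-tiling for every $k$. Yuster's result and Theorem~\ref{thm:main} show that for $k=3$ and $k=4$ the error term is unnecessary once $n\ge\vec{tr}(k)$. Our argument depends on the structure of $\QR$ and says nothing about larger $k$.

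\begin{question}
Let $k\ge5$ and let $n\ge \vec{tr}(k)$ be a multiple of $k$. Does $\delta(G)\ge(1-1/\vec{tr}^*(k))n$ force a perfect $\vec{T}_k$-tiling in an oriented graph $G$ of order $n$?
\end{question}

\end{document}
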